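\documentclass[twocolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}

\newcommand{\defeq}{\stackrel{\rm def}{=}}
\newcommand{\lH}{\underline{H}}
\newcommand{\uH}{\overline{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eop}{\hfill$\square$\par\medskip}

\begin{document}
\title{A short proof of the second order formulas for\\
fixed-length source coding and intrinsic randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hayashi's formulas for the optimal second order rates of fixed-length
source coding and intrinsic randomness are given a short self-contained
proof, valid for every general source and for all six versions of the
rates. The only encoder to be analyzed sorts the outcomes by probability
and outputs the rank modulo the code size. The distance of its output
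from the uniform distribution is at most its probability of correct
decoding. This inequality turns the converse part of each problem into
the direct part of the other. The same encoder attains the trade-off
between decoding error and uniformity of the compressed data.
\end{abstract}

\section{Introduction}
\IEEEPARstart{W}{ell} compressed data is commonly expected to look like
a uniform random number. Han \cite{HanF} justified this expectation, known
as Folklore for source coding, under the normalized KL-divergence.
Hayashi \cite{Hay} examined it under the variational distance through
sizes of the form $e^{na+\sqrt{n}b}$. His main theorem
\cite[Theorem 3]{Hay} determines the optimal coefficient $b$, for both
fixed-length source coding and intrinsic randomness, for an arbitrary
sequence of sources. For an i.i.d.\ source whose log-likelihood has
positive finite variance, the two optimal coefficients differ when the
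allowed error is below $1/2$, and Folklore fails. (For i.i.d.\ source
coding, the second order term goes back to Strassen \cite{Str}.) The aim
of this paper is to simplify the proof of Hayashi's theorem.

The original proof quotes four lemmas from Han's book \cite{Han}, a direct
lemma and a converse lemma for each problem. It then compares each of six
rates with the information spectrum from both sides, which makes twelve
inequalities. Its most substantial ingredient is the direct lemma for
intrinsic randomness \cite[Lemma 2.1.1]{Han}, in the line of Vembu \&
Verd\'u \cite{VV}. There one chooses an auxiliary threshold, gives up the
outcomes whose probabilities exceed it, packs the others into bins, and
estimates the resulting imbalance. Later treatments of random number
generation use the leftover hash lemma (Hayashi \& Watanabe \cite{HW}),
the interval algorithm (Watanabe \& Han \cite{WH}), or smooth R\'enyi
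entropies (Nomura \& Yagi \cite{NY}).

We use none of these tools and neither of Han's direct lemmas. Instead,
we deal the outcomes into $M$ bins cyclically, the most probable first.
The first round is an optimal source code, and all later rounds together
add at most $1/M$ to any bin. Consequently,
\begin{align}
&\text{distance from the uniform distribution}\nonumber\\
&\qquad\le\text{probability of correct decoding}.\label{idea}
\end{align}
Thus a size that is too large for random number generation is
automatically large enough for compression. This is the direct part of
both problems, and it involves no threshold, no truncated distribution,
and no reference to the spectrum. It also closes the two elementary
converse bounds into cycles of inequalities, so that no rate has to be
compared with the spectrum from both sides.

The converse bounds are Han's, and we include their usual proofs. Cyclic
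dealing is also known: it is the round-robin rule of fair division, and
our estimate for one bin is a form of the standard argument that this
rule is fair up to one item (see Caragiannis {\it et al.}\ \cite{CKM}).
The rank modulo $M$ has served as a hint in guessing problems
\cite{BHL,AST}. A direct comparison of two operational problems was made
for source coding and {\em resolvability} by Han
\cite[Remark 2.4.1]{Han} and by Nomura \& Han \cite[Theorem 3.4]{NH}.
Our contribution is to read the round-robin estimate as (\ref{idea}) and
to derive the whole theorem from it. We know of no earlier proof along
these lines.

Section II fixes the notation, and Section III defines the rates and
states the theorem. Section IV states (\ref{idea}) precisely, together
with its consequence for Folklore. The proofs, which rely on no outside
result, are collected in Section V.

\section{Notations of information spectrum}
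A general source is a sequence of probability distributions $p_n$ on
finite or countable sets $\Omega_n$. We fix such a source and a real
number $a$, and omit both from the notation. Logarithms are natural, and
limits, infima, and suprema are taken in $[-\infty,\infty]$. For real $b$,
put
\begin{align*}
F_n(b)\defeq p_n\Bigl\{-\frac1n\log p_n(\omega)<a+\frac{b}{\sqrt n}\Bigr\}.
\end{align*}
This function is nondecreasing in $b$. For $0<\epsilon\le1$, define
\begin{align*}
\lH(\epsilon)&\defeq\inf\{b\mid\varlimsup F_n(b)\ge\epsilon\}\\
&=\sup\{b\mid\varlimsup F_n(b)<\epsilon\},\\
\uH(\epsilon)&\defeq\inf\{b\mid\varliminf F_n(b)\ge\epsilon\}\\
&=\sup\{b\mid\varliminf F_n(b)<\epsilon\}.
\end{align*}

As an example, let $p_n=P^n$ and $a=H(P)$, and suppose that $-\log P$ has
variance $V_P\in(0,\infty)$. The central limit theorem gives
$F_n(b)\to G(b/\sqrt{V_P})$, with $G$ the standard normal distribution
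function. Both quantities then equal $\sqrt{V_P}\,G^{-1}(\epsilon)$ for
$0<\epsilon<1$.

\section{Second order asymptotics}
\subsection{Fixed-length source coding}
Let $p$ be a distribution on $\Omega$ and let $\cM=\{1,\ldots,M\}$.
A {\em code} $\Phi=(\cM,\phi,\psi)$ of size $M$ consists of maps
$\phi:\Omega\to\cM$ and $\psi:\cM\to\Omega$. Its probability of correct
decoding is
\begin{align*}
c(\Phi)\defeq p\{\psi(\phi(\omega))=\omega\}.
\end{align*}
For codes $\Phi_n$ of sizes $M_n$ for the distributions $p_n$, we write
\begin{align}
c_n\defeq c(\Phi_n),\qquad
r_n\defeq\frac{1}{\sqrt n}\log\frac{M_n}{e^{na}}.\label{rate}
\end{align}
For $0<\epsilon\le 1$, the optimal rates with allowed error probability
$1-\epsilon$ are
\begin{align*}
R(1-\epsilon)&\defeq\inf_{\{\Phi_n\}}
\{\varlimsup r_n\mid\varliminf c_n\ge\epsilon\},\\
R^\dagger(1-\epsilon)&\defeq\inf_{\{\Phi_n\}}
\{\varlimsup r_n\mid\varlimsup c_n\ge\epsilon\},\\
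R^\ddagger(1-\epsilon)&\defeq\inf_{\{\Phi_n\}}
\{\varliminf r_n\mid\varliminf c_n\ge\epsilon\}.
\end{align*}

\subsection{Intrinsic randomness}
An {\em operation} $\Psi=(\cM,\phi)$ of size $M$ is given by a map
$\phi:\Omega\to\cM$. Its error is half the variational distance between
the output distribution $q=p\circ\phi^{-1}$ and the uniform distribution:
\begin{align*}
d(\Psi)\defeq\frac12\sum_{i=1}^M\Bigl|q(i)-\frac1M\Bigr|
=\sum_{i=1}^M\Bigl(q(i)-\frac1M\Bigr)^+,
\end{align*}
where $x^+=\max\{x,0\}$. For operations $\Psi_n$ of sizes $M_n$, we write
$d_n\defeq d(\Psi_n)$ and define $r_n$ by (\ref{rate}). For
$0<\epsilon\le1$, the optimal rates are
\begin{align*}
S(\epsilon)&\defeq\sup_{\{\Psi_n\}}
\{\varliminf r_n\mid\varlimsup d_n<\epsilon\},\\
S^\dagger(\epsilon)&\defeq\sup_{\{\Psi_n\}}
\{\varliminf r_n\mid\varliminf d_n<\epsilon\},\\
S^\ddagger(\epsilon)&\defeq\sup_{\{\Psi_n\}}
\{\varlimsup r_n\mid\varlimsup d_n<\epsilon\}.
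\end{align*}

\subsection{Optimal rates}
Each of the six rates, as well as $\lH$ and $\uH$, has a variant with
subscript $+$. It is defined for $0\le\epsilon<1$ by changing
``$\ge\epsilon$'' to ``$>\epsilon$'' and ``$<\epsilon$'' to
``$\le\epsilon$''.

\begin{thm}[Hayashi {\cite[Theorem 3]{Hay}}]\label{main}
For every general source, every real $a$, and $0<\epsilon\le1$,
\begin{align*}
S(\epsilon)&=R^\dagger(1-\epsilon)=R^\ddagger(1-\epsilon)=\lH(\epsilon),\\
S^\dagger(\epsilon)&=S^\ddagger(\epsilon)=R(1-\epsilon)=\uH(\epsilon).
\end{align*}
For $0\le\epsilon<1$, the same equations hold with the subscript $+$ on
every term.
\end{thm}

\begin{rem}\rm
In the arXiv version of \cite{Hay}, the second order rates $S$,
$S^\dagger$, $S^\ddagger$ are printed with ``$\le\epsilon$'', whereas the
proof and the first order definitions use ``$<\epsilon$''.
Theorem~\ref{main} determines the rates under both conventions, which can
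give different values. For instance, let $a=\log2$, and let $p_n$ have
one outcome of probability $1/2$ and $2^n$ outcomes of probability
$2^{-n-1}$. Then $F_n(b)$ tends to $1/2$ for $b\le0$ and to $1$ for $b>0$,
so that $\lH(1/2)=-\infty$ and $\lH_+(1/2)=0$.
\end{rem}

\section{Relation to Folklore for source coding}
Forgetting the decoder of a code $\Phi=(\cM,\phi,\psi)$ leaves an
operation $\Psi=(\cM,\phi)$. Folklore concerns whether the two errors
$1-c(\Phi)$ and $d(\Psi)$ can be small together. In \cite{Hay} their
trade-off is treated as an application of the rate formulas. For us, the
achievable side of this trade-off is the starting point.

\begin{thm}\label{deal}
For every distribution $p$ on a finite or countable set and every integer
$M\ge1$, there is a code $\Phi$ of size $M$ that maximizes $c(\Phi)$ among
such codes and whose operation $\Psi$ satisfies
\begin{align*}
d(\Psi)\le c(\Phi).
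\end{align*}
\end{thm}

In other words, the two errors of this code add up to at most $1$, with
no remainder term. They have the following limits.

\begin{cor}\label{trade}
Suppose that $\lim_{\gamma\to0}\lim_{n\to\infty}F_n(b+\gamma)=\epsilon$.
For any sizes $M_n$ with $r_n\to b$, the codes of Theorem~\ref{deal}
satisfy $1-c_n\to1-\epsilon$ and $d_n\to\epsilon$.
\end{cor}

\begin{rem}\rm
This pair of errors was attained in \cite[Theorem 5]{Hay} by joining two
encoders, under the further assumption that $F_n$ converges uniformly
near $b$.
\end{rem}

\section{Proof of theorems}
We begin with Theorem~\ref{deal}, since it supplies the direct part of
Theorem~\ref{main}.

\subsection{Proof of Theorem \ref{deal}}
List the outcomes of positive probability as $\omega_1,\omega_2,\ldots$,
with probabilities $w_1\ge w_2\ge\cdots$. If the list is finite, put
$w_k=0$ beyond its end. Define
\begin{align*}
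\phi(\omega_k)\equiv k \pmod M,\qquad \psi(i)=\omega_i,
\end{align*}
and choose any unspecified values arbitrarily. Then
$c(\Phi)=w_1+\cdots+w_M$. This is the maximum, because a code of size $M$
decodes at most $M$ outcomes correctly.

For $k>M$, the number $w_k$ is at most the average of its $M$ immediate
predecessors. For $k=i+M,\,i+2M,\ldots$, these blocks of predecessors are
disjoint, so their total probability is at most $1$. Hence
\begin{align*}
q(i)=w_i+(w_{i+M}+w_{i+2M}+\cdots)\le w_i+\frac1M
\end{align*}
for every $i\in\cM$, and $d(\Psi)\le w_1+\cdots+w_M=c(\Phi)$.
\eop

\subsection{Proof of Theorem \ref{main}}
\begin{lem}[Han {\cite[Lemmas 1.3.2 and 2.1.2]{Han}}]\label{conv}
Let $L>0$ and $T=\{\omega\mid p(\omega)>1/L\}$. All codes $\Phi$ and all
operations $\Psi$ of size $M$ satisfy
\begin{align*}
c(\Phi)\le p(T)+\frac ML,\qquad p(T)\le d(\Psi)+\frac LM.
\end{align*}
\end{lem}

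\noindent{\em Proof:}\quad
At most $M$ outcomes are decoded correctly, and each of those outside $T$
has probability at most $1/L$. This gives the first bound. Since
$|\phi(T)|\le|T|\le L$, the uniform distribution gives $\phi(T)$
probability at most $L/M$. Thus $p(T)\le q(\phi(T))\le d(\Psi)+L/M$.
\eop

With $L=e^{na+\sqrt nb}$, the two bounds read
\begin{align}
c_n&\le F_n(b)+e^{\sqrt n(r_n-b)},\label{A}\\
F_n(b)&\le d_n+e^{\sqrt n(b-r_n)}.\label{B}
\end{align}
Omitting the arguments $\epsilon$ and $1-\epsilon$, we prove the two cycles
\begin{gather*}
S\le\lH\le R^\ddagger\le R^\dagger\le S,\\
S^\ddagger\le\uH\le R\le S^\dagger\le S^\ddagger.
\end{gather*}

\noindent{\em Proof of converse part:}\quad
Take operations with $\varlimsup d_n<\epsilon$. If $b<\varliminf r_n$,
the last term of (\ref{B}) tends to $0$, so $\varlimsup F_n(b)<\epsilon$.
If $b<\varlimsup r_n$, it tends to $0$ along a subsequence, so
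$\varliminf F_n(b)<\epsilon$. Therefore $S\le\lH$ and $S^\ddagger\le\uH$.

Take codes with $\varliminf c_n\ge\epsilon$. If $b>\varlimsup r_n$, the
last term of (\ref{A}) tends to $0$, so $\varliminf F_n(b)\ge\epsilon$.
If $b>\varliminf r_n$, it tends to $0$ along a subsequence, so
$\varlimsup F_n(b)\ge\epsilon$. Therefore $\uH\le R$ and
$\lH\le R^\ddagger$.

\medskip
\noindent{\em Proof of direct part:}\quad
For any real $b>S$, take the codes of Theorem~\ref{deal} with
$M_n=\lceil e^{na+\sqrt nb}\rceil$. Then $r_n\to b$. (Operations of size
$1$ have error $0$, so $b>S\ge\lim(-\sqrt n\,a)$. Thus
$e^{na+\sqrt nb}\ge1$ for large $n$, and rounding costs at most a factor
$2$.) Since $b>S$, the associated operations violate the constraint in
the definition of $S$. Hence
\begin{align*}
\varlimsup c_n\ge\varlimsup d_n\ge\epsilon,
\end{align*}
and $R^\dagger\le b$. If $b>S^\dagger\,(\ge S)$, they also violate the
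constraint in the definition of $S^\dagger$. Hence
\begin{align*}
\varliminf c_n\ge\varliminf d_n\ge\epsilon,
\end{align*}
and $R\le b$. Therefore $R^\dagger\le S$ and $R\le S^\dagger$.

\medskip
\noindent{\em Proof of $R^\ddagger\le R^\dagger$ and
$S^\dagger\le S^\ddagger$:}\quad
Given codes with $\varlimsup c_n\ge\epsilon$, keep them on a subsequence
along which $c_n$ tends to this upper limit. For all other $n$, use codes
large enough to be correct with probability at least $1-1/n$. The new
sequence, marked by primes, has $\varliminf c_n'\ge\epsilon$ and
$\varliminf r_n'\le\varlimsup r_n$. Thus $R^\ddagger\le R^\dagger$.

Given operations with $\varliminf d_n<\epsilon$, keep them on a
subsequence along which $d_n$ tends to this lower limit, and use size $1$
for all other $n$. Then $\varlimsup d_n'<\epsilon$ and
$\varlimsup r_n'\ge\varliminf r_n$. Thus $S^\dagger\le S^\ddagger$, and
both cycles are closed.

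\medskip
Of the condition ``$\ge\epsilon$'' we have used only that it is preserved
when a number increases, that it holds for $1$ and fails for $0$, and
that ``$<\epsilon$'' is its negation. For $0\le\epsilon<1$, the pair
``$>\epsilon$'', ``$\le\epsilon$'' has the same properties. This proves
the equations with subscript $+$ as well.
\eop

\subsection{Proof of Corollary \ref{trade}}
For $\gamma>0$, inequality (\ref{B}), Theorem~\ref{deal}, and inequality
(\ref{A}) give
\begin{align*}
F_n(b-\gamma)-o(1)\le d_n\le c_n\le F_n(b+\gamma)+o(1).
\end{align*}
Let $n\to\infty$ and then $\gamma\to0$.
\eop

\section{Concluding remarks and future study}
All six second order formulas follow from two counting bounds and the
inequality $d(\Psi)\le c(\Phi)$ for one explicit code. Nothing is lost at
finite length by this route. Theorem~\ref{deal} and the first bound of
Lemma~\ref{conv} give
\begin{align*}
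d(\Psi)\le p\{p(\omega)>1/L\}+M/L,
\end{align*}
which is exactly the direct lemma for intrinsic randomness quoted as
\cite[Lemma 3]{Hay}. The scale $\sqrt n$ is not essential either. With
$a=0$ and $n$ in place of $\sqrt n$, the proof of Theorem~\ref{main}
yields the first order formulas of \cite[Theorems 1 and 2]{Hay}.

Our encoder depends on the source only through the order of its
probabilities. When the output must also be nearly independent of side
information, that order varies with the side information, and the
argument does not apply as it stands. It would be interesting to find a
substitute for cyclic dealing in this situation.

\end{document}
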